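\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CORO}[THM]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\haf}{\mathrm{haf}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Im}{\mathrm{Im}}

\begin{document}

\title[A monotone column theorem for stable polynomials]
{A monotone column theorem\\ for all stable polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a stable polynomial in $n$ variables of total degree at most $m$,
and let $a_1,\ldots,a_m$ be the rows of a real matrix with weakly decreasing
columns. We prove that the polar form of $f$, evaluated at
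$\z+a_1,\ldots,\z+a_m$, is stable in $\z$. Up to the order of the rows, no other
real matrices have this property for every $f$. The case $m=n$,
$f=z_1\cdots z_n$ is the monotone column permanent theorem of Br\"and\'en,
Haglund, Visontai, and Wagner. We also obtain a coincidence theorem of
Grace--Walsh--Szeg\H{o} type in several variables, real-rootedness of the mixed
discriminant $\mathrm{D}(xI+A_1,\ldots,xI+A_m)$ for Hermitian matrices
$A_1\succeq\cdots\succeq A_m$, and simplicity of the roots when the columns
decrease strictly.
\end{abstract}

\maketitle

\section{Monotone columns and polar forms.}

Let $\HH$ be the open upper half-plane and let $\z=(z_1,\ldots,z_n)$.
A polynomial in $\CC[\z]$ is \emph{stable} if it has no zero in $\HH^n$ or is
identically zero. A real $m$-by-$n$ matrix $A=(a_{ij})$ with rows
$a_1,\ldots,a_m$ is a \emph{monotone column matrix} if
$a_1\geq\cdots\geq a_m$. Inequalities between vectors, weak or strict, are
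meant to hold in every coordinate. Our starting point is the main result of
Br\"and\'en, Haglund, Visontai, and Wagner \cite{BHVW}.

\medskip
\noindent\textbf{The Multivariate Monotone Column Permanent Theorem (MMCPT).}\\
For every square monotone column matrix $A$, the permanent $\per(z_j+a_{ij})$
is stable.
\medskip

This had been conjectured by Haglund and Visontai \cite{HV}. It implies the
conjecture of Haglund, Ono, and Wagner \cite{HOW} that all roots of
$\per(x+a_{ij})$ are real. The proof in \cite{BHVW} reduces to
$\{0,1\}$-matrices one column at a time, and then uses a recurrence for
permanents of Ferrers shape; see also \cite[Section 7.2]{P}. Visontai \cite{V}
later proved an analogue for hafnians of threshold graphs.

We show that the MMCPT is one instance of a theorem about all stable polynomials.
Write $\CC[\z]_m$ for the space of polynomials of \emph{total} degree at most
$m$, where $m\geq1$. The \emph{polar form}, or blossom, of $f\in\CC[\z]_m$ is the
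unique function $P_mf(u_1,\ldots,u_m)$ of $m$ points of $\CC^n$ that is symmetric,
is affine in each point, and satisfies $P_mf(u,\ldots,u)=f(u)$. For an
$m$-by-$n$ matrix $A$, put
$$
T_Af(\z)=P_mf(\z+a_1,\ldots,\z+a_m).
$$

\medskip
\noindent\textbf{The Monotone Column Polar Form Theorem.}\\
For a real $m$-by-$n$ matrix $A$, the following are equivalent.\\
(a)\ Some reordering of the rows of $A$ is a monotone column matrix.\\
(b)\ $T_Af$ is stable for every stable $f\in\CC[\z]_m$.\\
(c)\ Whenever $C\subset\CC$ is an open half-plane, $\z\in\CC^n$ is such that all
$z_j+a_{ij}$ lie in $C$, and $f\in\CC[\z]_m$, there is a point $u\in C^n$ with
$$
P_mf(\z+a_1,\ldots,\z+a_m)=f(u).
$$
\medskip

If $m=n$ then $T_A(z_1\cdots z_n)=\per(z_j+a_{ij})/n!$, so the MMCPT is the
implication (a)$\Rightarrow$(b) for a single monomial. If $n=1$ then (a) always
holds, and (b) is Walsh's theorem \cite{Wa} on what is now called finite free
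additive convolution. Part (c) has the form of the Grace--Walsh--Szeg\H{o}
coincidence theorem, with points of $\CC^n$ in place of complex numbers.
The necessity of (a) refers to all $f$ together; it is not asserted for any one
fixed $f$.

Two earlier multivariate theories are nearby, but neither applies directly.
H\"ormander \cite{Ho} extended Grace's theorem to polar forms on vector spaces,
for regions that meet complex lines in circular regions. When $n\geq2$ the region
$\HH^n$ is not of this kind, and (c)$\Rightarrow$(a) shows that the points must
be restricted. Borcea and Br\"and\'en \cite{BB} characterized stability
preservers when the degree is unbounded or is bounded in each variable
separately, whereas $T_A$ is defined under a bound on the total degree.

Section 2 collects the elementary facts that we need. In Section 3 we prove the
theorem by counting how often the zeros of an auxiliary polynomial cross the real
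axis. This does not use the MMCPT, so it also gives a new proof of that result.
Section 4 treats rectangular matrices, hyperbolic polynomials and mixed
discriminants, simplicity of roots, and a family of cases of Haglund's hafnian
conjecture. We do not settle that conjecture in general.

\section{Stable polynomials and their polar forms.}

Everything in this section is standard; see \cite{W} for background on stability.
For $v\in\CC^n$ let $D_v=\sum_j v_j\,\partial/\partial z_j$, and let
$\one=(1,\ldots,1)$.

\begin{LMA}[Hurwitz] \label{hurwitz}
A locally uniform limit of holomorphic functions without zeros on a connected
open subset of $\CC^n$ either has no zeros there or vanishes identically.
\end{LMA}

\begin{LMA} \label{logder}
Let $g\in\CC[\z]$ be stable of degree $d\geq1$, and let $v\in\RR^n$ with $v>0$.\\
\textup{(a)}\ For every $c\in\CC^n$, the polynomial $x\mapsto g(c+xv)$ has
degree $d$.\\
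\textup{(b)}\ For every $t\in\HH^n$, we have $\Im\,(D_vg(t)/g(t))<0$.\\
\textup{(c)}\ For $s\in\RR$, the polynomials $(s\pm D_v)g$ have no zeros in
$\HH^n$. Their degree is $d$ if $s\neq0$, and $d-1$ if $s=0$.
\end{LMA}
\begin{proof}
The top homogeneous part $g_d(\z)=\lim_{r\to+\infty}r^{-d}g(r\z)$ has no zeros in
$\HH^n$, by Lemma \ref{hurwitz}. Hence $g_d(v)=\ii^{-d}g_d(\ii v)\neq0$, which
gives (a). The zeros $x_1,\ldots,x_d$ of $g(t+xv)$ have negative imaginary parts,
and $D_vg(t)/g(t)=-\sum_k1/x_k$. This gives (b), and with it the first claim of
(c). The degree in (c) is clear if $s\neq 0$, and follows from (a) if $s=0$.
\end{proof}

Let $e_k$ denote the $k$-th elementary symmetric polynomial.

\begin{LMA} \label{polar}
Let $f\in\CC[\z]_m$.\\
\textup{(a)}\ For every $t\in\CC^n$,
$$
P_mf(u_1,\ldots,u_m)=\sum_{k=0}^m\frac{(m-k)!}{m!}
\bigl(e_k(D_{u_1-t},\ldots,D_{u_m-t})f\bigr)(t).
$$
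\textup{(b)}\ The polynomials $P_mf(\z+u_1,\ldots,\z+u_m)$ and $f(\z)$ have the
same top homogeneous part.\\
\textup{(c)}\ The derivative of $P_mf$ with respect to $u_i$ in the direction $v$
is $\frac1mP_{m-1}(D_vf)$, evaluated at the other $m-1$ points.\\
\textup{(d)}\ If $\phi$ is an affine map, then
$P_m(f\circ\phi)(u_1,\ldots,u_m)=P_mf(\phi(u_1),\ldots,\phi(u_m))$.\\
\textup{(e)}\ If $f=\ell_1\cdots\ell_m$ with each $\ell_j$ affine, possibly
constant, then $P_mf(u_1,\ldots,u_m)=\per(\ell_j(u_i))/m!$.
\end{LMA}
\begin{proof}
A symmetric function that is affine in each point homogenizes to a symmetric
multilinear form on $\CC^{n+1}$, so it is determined by its values on the
diagonal. The right sides in (a), (d), and (e) are such functions, and they have
the required diagonal values. In (a) this is Taylor's formula. For (b), apply (a)
with $t=\z$. For (c), differentiate (a).
\end{proof}

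\section{Proof of the Polar Form Theorem.}

The main work is to prove the following statement.

\begin{THM} \label{core}
Let $f\in\CC[\z]_m$ have no zeros in $\HH^n$. Let $a_1\geq\cdots\geq a_m$ in
$\RR^n$, and let $w\in\CC^n$ and $\lambda\in\CC\setminus\{0\}$ be such that every
point $u_i=w+\lambda a_i$ lies in $\HH^n$. Then $P_mf(u_1,\ldots,u_m)\neq0$.
\end{THM}

\subsection{Reduction to strictly decreasing columns.}

\begin{LMA} \label{reduce}
It suffices to prove Theorem \ref{core} when $\deg f=m$ and $a_1>\cdots>a_m$.
\end{LMA}
\begin{proof}
Given general data and $\varepsilon>0$, put
$$
f^\varepsilon=\bigl(1+\varepsilon(z_1+\cdots+z_n)\bigr)^{m-\deg f}f,\qquad
u_i^\varepsilon=(w+\ii\varepsilon m|\lambda|\one)
+\lambda\bigl(a_i+\varepsilon(m-i)\one\bigr).
$$
Then $f^\varepsilon$ is stable of degree $m$, the vectors
$a_i+\varepsilon(m-i)\one$ decrease strictly, and
$\Im\,u_i^\varepsilon\geq\Im\,u_i$. The set
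$\Omega=\{\z:\ \z+u_i\in\HH^n\text{ for all }i\}$ is open and convex, and contains
$0$. By the special case,
$P_mf^\varepsilon(\z+u_1^\varepsilon,\ldots,\z+u_m^\varepsilon)$ has no zeros in
$\Omega$. Its limit as $\varepsilon\to0$ is $P_mf(\z+u_1,\ldots,\z+u_m)$, which
is not identically zero by Lemma \ref{polar}(b). By Lemma \ref{hurwitz} the limit
does not vanish at $\z=0$.
\end{proof}

Throughout Sections 3.2 and 3.3 we assume the hypotheses of Theorem \ref{core},
with $\deg f=m$ and $a_1>\cdots>a_m$.

\subsection{A pair of differential relations.}

The base point $t$ in Lemma \ref{polar}(a) is arbitrary, and we let it travel
through $u_1,\ldots,u_m$ in turn. Choose a continuously differentiable map
$b:\RR\to\RR^n$ such that
$$
b(i)=a_i\quad(1\leq i\leq m),\qquad v(\tau):=-b'(\tau)>0\quad(\tau\in\RR).
$$
This can be done one coordinate at a time. Put $t(\tau)=w+\lambda b(\tau)$.
For $1\leq\tau\leq m$, each coordinate of $t(\tau)$ lies on the segment joining
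the corresponding coordinates of $u_1$ and $u_m$. So there is an open interval
$I\supset[1,m]$ on which $t(\tau)\in\HH^n$. The monotonicity of the columns has
the following consequence:
\begin{equation} \label{signs}
a_i-b(\tau)>0\ \text{ if }\tau>i,\qquad a_i-b(\tau)<0\ \text{ if }\tau<i.
\end{equation}

For $s\in\CC$ and $\tau\in I$, define
$$
L_{s,\tau}=\prod_{i=1}^m\bigl(s+D_{a_i-b(\tau)}\bigr),
$$
and
$$
p(s,\tau)=(L_{s,\tau}f)(t(\tau)),\qquad
q(s,\tau)=(D_{v(\tau)}L_{s,\tau}f)(t(\tau)).
$$
Products of first-order operators like $L_{s,\tau}$ are a familiar tool. They
occur in work of Nuij \cite{N} and of Lieb and Sokal \cite{LS}, and they define
the mixed characteristic polynomials of Marcus, Spielman, and Srivastava
\cite{MSS}. To pass from $p$ to the polar form, put
$$
U(s,\tau)=\sum_{j=0}^m\lambda^{-j}\,\partial_s^{\,j}p(s,\tau).
$$
Both $p$ and $U$ are polynomials in $s$ of degree exactly $m$, with leading
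coefficient $f(t(\tau))\neq0$. Their coefficients are continuously differentiable
in $\tau$. On functions, the subscripts $s$ and $\tau$ will denote partial
derivatives.

\begin{LMA} \label{relations}
For all $\tau\in I$ we have $U(0,\tau)=m!\,\lambda^{-m}P_mf(u_1,\ldots,u_m)$.
Moreover,
\begin{equation} \label{pde}
U_s=\lambda(U-p)\qquad\text{and}\qquad U_\tau=-\lambda q.
\end{equation}
\end{LMA}
\begin{proof}
Write $p=\sum_kc_ks^{m-k}$, so that
$c_k=\bigl(e_k(D_{a_1-b(\tau)},\ldots,D_{a_m-b(\tau)})f\bigr)(t(\tau))$. Then
$$
U(0,\tau)=\lambda^{-m}\sum_{k=0}^m(m-k)!\,\lambda^kc_k.
$$
Since $u_i-t(\tau)=\lambda(a_i-b(\tau))$, the first claim is Lemma \ref{polar}(a).

On polynomials in $s$, the operator $\sum_{j\geq0}\lambda^{-j}\partial_s^{\,j}$ is
the inverse of $1-\lambda^{-1}\partial_s$. Thus $U-\lambda^{-1}U_s=p$, which is
the first relation. Each factor of $L_{s,\tau}$ has $\tau$-derivative
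$D_{v(\tau)}$ and $s$-derivative $1$, so
$\partial_\tau L_{s,\tau}=D_{v(\tau)}\,\partial_sL_{s,\tau}$.
Also $t'(\tau)=-\lambda v(\tau)$. The chain rule gives
$$
p_\tau=q_s-\lambda q=-\lambda(1-\lambda^{-1}\partial_s)q.
$$
Applying the inverse operator yields the second relation.
\end{proof}

\subsection{Counting crossings of the real axis.}

\begin{LMA} \label{cross}
Suppose that $P_mf(u_1,\ldots,u_m)=0$, so that $V(s,\tau)=U(s,\tau)/s$ is a
polynomial in $s$ of degree exactly $m-1$ for each $\tau\in I$.\\
\textup{(a)}\ $V(0,\tau)=0$ if and only if $\tau\in\{1,\ldots,m\}$.\\
\textup{(b)}\ At every zero $(s,\tau)\in\RR\times I$ of $V$, we have $V_s\neq0$
and $\Im(-V_\tau/V_s)>0$.
\end{LMA}
\begin{proof}
By \eqref{pde}, $V(0,\tau)=U_s(0,\tau)=-\lambda p(0,\tau)$. If
$\tau\in\{1,\ldots,m\}$ then one factor of $L_{0,\tau}$ is zero. Otherwise
$L_{0,\tau}f$ is a nonzero constant, by \eqref{signs} and $m$ applications of
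Lemma \ref{logder}(c). This proves (a).

For (b), first let $s\neq0$. By \eqref{signs} and Lemma \ref{logder}(c), the
polynomial $g=L_{s,\tau}f$ is stable of degree $m$. (If $\tau=i$, the $i$-th
factor of $L_{s,\tau}$ is just the nonzero scalar $s$.) Write $t=t(\tau)$ and
$v=v(\tau)$. At a zero of $V$, the relations \eqref{pde} become
$$
sV_s=-\lambda g(t),\qquad sV_\tau=-\lambda D_vg(t).
$$
Hence $V_s\neq0$, and $-V_\tau/V_s=-D_vg(t)/g(t)$ lies in $\HH$ by Lemma
\ref{logder}(b).

Now let $s=0$, so that $\tau=i$ for some $1\leq i\leq m$. This time put
$$
g=\Bigl(\prod_{l\neq i}D_{a_l-a_i}\Bigr)f,
$$
which is stable of degree $1$ by Lemma \ref{logder}(c). The $i$-th factor of
$L_{s,i}$ is $s$, so $p_s(0,i)=g(t)$ and $q_s(0,i)=D_vg(t)$. Differentiate both
relations \eqref{pde} with respect to $s$, and use $U_s(0,i)=0$. At $(0,i)$ this
gives
$$
2V_s=U_{ss}=-\lambda g(t),\qquad V_\tau=U_{\tau s}=-\lambda D_vg(t).
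$$
Again $V_s\neq0$, and $-V_\tau/V_s=-2D_vg(t)/g(t)$ lies in $\HH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
By Lemma \ref{reduce} we may work in the setting above. Suppose that
$P_mf(u_1,\ldots,u_m)=0$. Let $N(\tau)$ and $r(\tau)$ be the numbers of zeros of
$V(\cdot,\tau)$ in $\HH$ and in $\RR$, counted with multiplicity. The leading
coefficient of $V$ never vanishes, so its $m-1$ zeros vary continuously with
$\tau$.

Fix $\tau_0\in I$. By Lemma \ref{cross}(b) and the implicit function theorem,
each real zero of $V(\cdot,\tau_0)$ is simple and moves with velocity
$-V_\tau/V_s\in\HH$. It therefore lies below the real axis just before $\tau_0$,
and above it just after. Consequently the points $\tau_0$ with $r(\tau_0)>0$ have
no accumulation point in $I$, the function $N$ is constant between them, and $N$
increases by $r(\tau_0)$ as $\tau$ passes $\tau_0$.

By Lemma \ref{cross}(a), $r(i)\geq1$ for $i=1,\ldots,m$. So $N$ increases by at
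least $m$ over the interval $I$. This is impossible, because $0\leq N\leq m-1$.
\end{proof}

\subsection{Incomparable rows.}

\begin{PROP} \label{converse}
If a real $m$-by-$n$ matrix $A$ has two incomparable rows, then there is a stable
$f\in\CC[\z]_m$ for which $T_Af$ is not stable.
\end{PROP}
\begin{proof}
After renumbering the rows, there are columns $j$ and $k$ such that
$\alpha=a_{2k}-a_{1k}$ and $\beta=a_{1j}-a_{2j}$ are both positive. Consider the
affine functions
$$
\phi(\z)=\alpha(z_j-a_{1j}),\qquad\psi(\z)=\beta(z_k-a_{1k}),\qquad
\ell=\phi+\psi.
$$
The set $R=\{i:\ \ell(a_i)=0\}$ contains $1$ and $2$. Let $r=|R|$, let $\mu$ be
the mean of $\phi(a_i)$ over $i\in R$, and put $\xi_i=\phi(a_i)-\mu$ for $i\in R$.
The $\xi_i$ sum to zero, and they are not all zero since
$\phi(a_1)\neq\phi(a_2)$. For $c\in\HH$, the polynomial
$$
f_c=(\phi-\mu+c)(\psi+\mu+c)\,\ell^{\,m-r}
$$
is stable, nonzero, and of degree at most $m$.

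We compute $T_Af_c(0)$ by Lemma \ref{polar}(e), with $r-2$ further factors equal
to $1$. In a nonzero term of the permanent, the $m-r$ columns belonging to $\ell$
must use exactly the rows outside $R$. So there is a constant $\kappa\neq0$,
independent of $c$, such that
$$
T_Af_c(0)=\kappa\sum_{i,l\in R,\ i\neq l}(c+\xi_i)(c-\xi_l)
=\kappa\Bigl(r(r-1)c^2+\sum_{i\in R}\xi_i^2\Bigr).
$$
This polynomial in $c$ has a zero in $\HH$. By Lemma \ref{hurwitz}, so does
$c\mapsto T_Af_c(\ii\varepsilon\one)$ for some $\varepsilon>0$. For that value of
$c$, the polynomial $T_Af_c$ vanishes at a point of $\HH^n$. It is not identically
zero, by Lemma \ref{polar}(b).
\end{proof}

\subsection{Completion of the proof.}

\begin{proof}[Proof of the Polar Form Theorem]
Assume (a). Since $P_mf$ is symmetric, we may take $a_1\geq\cdots\geq a_m$.
Let $C$, $\z$, and $f$ be as in (c), and write
$C=\{\zeta:\ \lambda\zeta+\nu\in\HH\}$ with $\lambda\neq0$. Let
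$\gamma=T_Af(\z)$, and define $g\in\CC[\z]_m$ by
$g(\lambda u+\nu\one)=f(u)-\gamma$. The points
$u_i=(\lambda\z+\nu\one)+\lambda a_i$ lie in $\HH^n$, and
$P_mg(u_1,\ldots,u_m)=0$ by Lemma \ref{polar}(d). By Theorem \ref{core}, $g$ has a
zero in $\HH^n$. Thus $f$ takes the value $\gamma$ on $C^n$, which is (c).

Taking $C=\HH$ shows that (c) implies (b). If (b) holds, then any two rows of $A$
are comparable by Proposition \ref{converse}, and (a) follows by sorting them.
\end{proof}

\section{Further results.}

\subsection{Rectangular matrices and weighted sums of permanents.}

For an $m$-by-$n$ matrix $H=(h_{ij})$ and a set $S$ of at most $m$ columns, let
$$
\per_S(H)=\sum_\sigma\prod_{j\in S}h_{\sigma(j),j},
$$
summed over all injections $\sigma:S\to\{1,\ldots,m\}$. The \emph{$k$-permanent}
$\per_k(H)$ is the sum of $\per_S(H)$ over all $S$ of size $k$.

\begin{CORO} \label{rect}
Let $A$ be an $m$-by-$n$ monotone column matrix. If
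$f=\sum_Sc_S\prod_{j\in S}z_j$ is stable of degree at most $m$, then so is
$$
\sum_{|S|\leq m}c_S\,(m-|S|)!\ \per_S(z_j+a_{ij}).
$$
In particular, $\per_k(z_j+a_{ij})$ is stable for all $k\leq\min\{m,n\}$.
\end{CORO}
\begin{proof}
By Lemma \ref{polar}(e), the displayed sum is $m!\,T_Af$. For the last claim take
$f=e_k(\z)$. This is a positive multiple of $D_{\one}^{\,n-k}(z_1\cdots z_n)$, so
it is stable by Lemma \ref{logder}(c).
\end{proof}

The statement about $\per_k$ was conjectured in \cite{HV}, and proved for
$m\geq n$ in \cite[Section 4.1]{BHVW}. Its remaining cases can also be deduced
from the MMCPT by adjoining constant rows that tend to infinity. The gain in
Corollary \ref{rect} lies in the weights $c_S$. For example, index the columns by
the edges of a connected graph on $m+1$ vertices. The spanning tree polynomial of
the graph is stable, by the matrix-tree theorem. Hence the sum of
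$\per_S(z_j+a_{ij})$ over all spanning trees $S$ is stable.

\subsection{Hyperbolic polynomials and mixed discriminants.}

The positive orthant can be replaced by any open convex cone.

\begin{THM} \label{cone}
Let $\Gamma\subseteq\RR^n$ be an open convex cone, and let $f\in\CC[\z]_m$ have no
zeros in the tube $\RR^n+\ii\Gamma$. Let $u_1,\ldots,u_m$ be points of this tube
such that, for some $\lambda\in\CC\setminus\{0\}$,
$$
u_i-u_{i+1}\in\lambda\overline{\Gamma}\qquad(1\leq i<m).
$$
Then $P_mf(u_1,\ldots,u_m)\neq0$.
\end{THM}
\begin{proof}
The case $m=1$ is trivial. Reversing the order of the points replaces $\lambda$
by $-\lambda$, so we may assume that $\Im\,\lambda\geq0$. Write
$u_k-u_{k+1}=\lambda d_k$ with $d_k\in\overline\Gamma$. Choose $\varepsilon>0$ so
that $\Im\,u_m-\varepsilon\sum_kd_k\in\Gamma$. The affine map
$$
\phi(y_1,\ldots,y_{m-1})=u_m+\sum_{k=1}^{m-1}(y_k-\ii\varepsilon)d_k
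$$
sends $\HH^{m-1}$ into the tube, so $f\circ\phi$ has no zeros in $\HH^{m-1}$.
Let $a_i\in\RR^{m-1}$ have $k$-th coordinate $1$ if $k\geq i$ and $0$ otherwise.
Then $a_1\geq\cdots\geq a_m$, and $\ii\varepsilon\one+\lambda a_i$ is a point of
$\HH^{m-1}$ that $\phi$ maps to $u_i$. Apply Theorem \ref{core} and Lemma
\ref{polar}(d).
\end{proof}

A real homogeneous polynomial $h$ is \emph{hyperbolic} with respect to
$e\in\RR^n$ if $h(e)\neq0$ and $x\mapsto h(c+xe)$ has only real roots for every
$c\in\RR^n$. Its \emph{hyperbolicity cone} $\Gamma$ is the component of
$\{h\neq0\}$ in $\RR^n$ that contains $e$. G\aa rding \cite{G} showed that
$\Gamma$ is convex and that $h$ is hyperbolic with respect to every point of
$\Gamma$. Thus $h$ has no zeros in $\RR^n+\ii\Gamma$, and Theorem \ref{cone} with
$\lambda=1$ gives the following.

\begin{CORO} \label{hyp}
Let $h$ be hyperbolic of degree $m$ with cone $\Gamma$, and let
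$a_1,\ldots,a_m\in\RR^n$ satisfy $a_i-a_{i+1}\in\overline\Gamma$. Then
$P_mh(\z+a_1,\ldots,\z+a_m)\neq0$ whenever $\Im\,\z\in\Gamma$. In particular,
$P_mh(xe+a_1,\ldots,xe+a_m)$ has only real roots for every $e\in\Gamma$.
\end{CORO}

On the space of Hermitian $m$-by-$m$ matrices the determinant is hyperbolic, and
its cone consists of the positive definite matrices. Its polar form is the
\emph{mixed discriminant} $\mathrm{D}$. We write $A\succeq B$ when $A-B$ is
positive semidefinite.

\begin{CORO} \label{disc}
Let $A_1\succeq\cdots\succeq A_m$ be Hermitian $m$-by-$m$ matrices. Then
$$
\mathrm{D}(Z+A_1,\ldots,Z+A_m)\neq0
$$
for every complex matrix $Z$ such that $(Z-Z^*)/2\ii$ is positive definite.
In particular, $\mathrm{D}(xI+A_1,\ldots,xI+A_m)$ has only real roots.
\end{CORO}

The matrices $A_i$ need not commute or be semidefinite. When $Z$ and all the
$A_i$ are diagonal, Corollary \ref{disc} is the MMCPT once more.

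\subsection{Simplicity of the roots.}

\begin{THM} \label{simple}
Let $A$ be a real $m$-by-$n$ matrix with $a_1>\cdots>a_m$, and let $f$ be a real
stable polynomial of degree $d$, where $1\leq d\leq m$. For all $c,e\in\RR^n$ with
$e>0$, the polynomial $F(x)=T_Af(c+xe)$ has $d$ distinct real roots.
\end{THM}

In particular, the roots of $\per(x+a_{ij})$ are simple for every square matrix
with strictly decreasing columns.

\begin{proof}
By Lemmas \ref{polar}(b) and \ref{logder}(a), $F$ has degree $d$. By the Polar
Form Theorem its roots are real. We use induction on $d$, the case $d=1$ being
clear. Let $d\geq2$, and suppose that $F$ has a root of multiplicity $r\geq2$.
After adding one vector to all the rows of $A$, we may assume that $c=0$ and that
the root is $0$.

For a real $m$-by-$n$ matrix $X$ let $\Phi(X)=T_{A+X}f(0)$, a polynomial in the
entries of $X$. For $v\in\RR^n$, let $v^{(i)}$ be the matrix with $i$-th row $v$
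and other rows zero, and put $E=\sum_ie^{(i)}$. For each $X$ and all small real
$\varepsilon$, the matrix $A+\varepsilon X$ has monotone columns. Hence
$x\mapsto\Phi(xE+\varepsilon X)$ has only real roots.

Let $v>0$. By Lemma \ref{polar}(c),
$$
\Phi(xE+\varepsilon v^{(i)})=F(x)+\varepsilon G_{i,v}(x),\qquad
G_{i,v}(x)=\tfrac1m\,T_{A\setminus i}(D_vf)(xe),
$$
where $A\setminus i$ is $A$ without its $i$-th row. By Lemma \ref{logder}(c) and
induction, $G_{i,v}$ vanishes at $0$ to some order $k\leq1$. Suppose that
$r-k\geq2$. Substitute $x=|\varepsilon|^{1/(r-k)}y$, rescale, and let
$\varepsilon\to0$ from either side. The limits have the form
$\alpha y^r\pm\beta y^k$ with $\alpha\beta\neq0$. One of them has a nonreal root,
contrary to Lemma \ref{hurwitz}. Therefore $r=2$, and
\begin{equation} \label{G}
G_{i,v}(0)=0\neq G_{i,v}'(0)\qquad\text{for all $i$ and all $v>0$.}
\end{equation}

The matrices $v^{(i)}$ with $v>0$ span the space of all $X$, so $\Phi$ has no
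constant or linear term. Write its quadratic part as $B(X,X)$, with $B$ symmetric
and bilinear. Since $r=2$ we have $B(E,E)\neq0$. Replacing $f$ by $-f$ if
necessary, assume that $B(E,E)>0$. The polynomial
$$
B(yE+X,yE+X)=\lim_{\varepsilon\to0}\varepsilon^{-2}\Phi(\varepsilon yE+\varepsilon X)
$$
has only real roots in $y$, so $B(X,X)\leq0$ whenever $B(E,X)=0$. By the
Cauchy--Schwarz inequality on this hyperplane, every $X$ with $B(E,X)=B(X,X)=0$
lies in the radical of $B$. Applying this to $B(E,X)Y-B(E,Y)X$, we obtain:
\begin{quote}
$(*)$\ If $B(X,X)=B(X,Y)=B(Y,Y)=0$ and $B(E,X)\neq0$, then $Y$ is a multiple of
$X$ modulo the radical of $B$.
\end{quote}

Since $\Phi$ is affine in each row, $B$ vanishes on any two matrices supported in
the same row. By \eqref{G}, $2B(E,v^{(i)})=G'_{i,v}(0)\neq0$ for $v>0$.
Now let $l\geq2$ and take $v=a_1-a_l>0$. Up to the order of the rows,
$A\setminus l$ arises from $A\setminus1$ by changing $a_l$ to $a_l+v$. Hence
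$$
2B(v^{(1)},e^{(l)})=G_{l,e}(0)-G_{1,e}(0)=0.
$$
By $(*)$, modulo the radical, $e^{(l)}$ is a multiple of $v^{(1)}$ and $v^{(1)}$
is a multiple of $e^{(1)}$. Summing over $l$, we find that $E$ is a multiple of
$e^{(1)}$ modulo the radical. Then $B(E,E)=0$, a contradiction.
\end{proof}

\subsection{Hafnians.}

The \emph{hafnian} of a symmetric $2k$-by-$2k$ matrix $(h_{ij})$ is the sum of
$\prod_{\{i,j\}\in M}h_{ij}$ over the perfect matchings $M$ of $\{1,\ldots,2k\}$.
Haglund's monotone hook hafnian conjecture \cite{H,V} predicts, in particular,
that $\haf(x+h_{ij})$ has only real roots for every symmetric monotone column
matrix $(h_{ij})$. The case of threshold graphs is known \cite{H,V}. Allowing
nonreal $\lambda$ in Theorem \ref{cone} gives a continuous family of cases.

Let $\langle u,v\rangle=u_1v_1-u_2v_2-\cdots-u_nv_n$, extended bilinearly to
$\CC^n$, and let $\Gamma=\{v\in\RR^n:\ \langle v,v\rangle>0,\ v_1>0\}$.

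\begin{CORO}
Let $a_1,\ldots,a_{2k}\in\overline\Gamma$ satisfy $a_i-a_{i+1}\in\overline\Gamma$.
Then all roots of $\haf(x+\langle a_i,a_j\rangle)$ are real and nonpositive.
\end{CORO}
\begin{proof}
By continuity we may assume that all $a_i\in\Gamma$. Let $\z=u+\ii v$ with $u$
real and $v\in\Gamma$. If $\langle\z,\z\rangle$ is real then
$\langle u,v\rangle=0$, so $\langle u,u\rangle\leq0$ and $\langle\z,\z\rangle<0$.
Thus $f=(\langle\z,\z\rangle-1)^k$ has no zeros in $\RR^n+\ii\Gamma$.
By uniqueness of the polar form,
$$
P_{2k}f(u_1,\ldots,u_{2k})=\frac{\haf(\langle u_i,u_j\rangle-1)}{(2k-1)!!}.
$$
Apply Theorem \ref{cone} to $u_i=\lambda a_i$ with $\lambda\in\HH$. This gives
$\haf(\langle a_i,a_j\rangle-\lambda^{-2})\neq0$, and $-\lambda^{-2}$ takes every
value in $\CC\setminus(-\infty,0]$.
\end{proof}

The form $\langle\cdot,\cdot\rangle$ is nonnegative on
$\overline\Gamma\times\overline\Gamma$, so the matrices
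$(\langle a_i,a_j\rangle)$ do have monotone columns. They have at most one
positive eigenvalue, however, and the argument does not reach the general case of
Haglund's conjecture.

\end{document}
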